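\documentclass[3p,preprint]{elsarticle}

\usepackage[T1]{fontenc}
\usepackage{mathptmx}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Prop}{Proposition}[section]
\newtheorem{Lem}[Prop]{Lemma}
\newtheorem{Thm}[Prop]{Theorem}
\newtheorem{Cor}[Prop]{Corollary}
\theoremstyle{definition}
\newtheorem{Rem}[Prop]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\ds}[1]{\,\mathrm{d}#1}
\newcommand{\hall}{h_{\rm all}}
\newcommand{\hlin}{h_{\rm lin}}
\newcommand{\Step}[1]{\underline{\textit{Ste\smash{p} #1}:}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\begin{frontmatter}

\title{The minimal time headway of cruise control with delay and unknown mass}
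\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study vehicle following with an actuator delay $\tau$. The controller measures the distance to the leader and its own velocity, and of the mass it only knows a range $[m_1,m_2]$. We determine the infimum of the time headways for which string stability can be achieved. Over all causal controllers, including nonlinear, time-varying and adaptive ones, it equals $2\tau m_2/(m_1+m_2)$. Over all linear time-invariant controllers it equals $\tau\sqrt{m_2/m_1}$. In particular, a headway can be used without communication for every range of masses if, and only if, it is at least $2\tau$, whereas no headway has this property for linear controllers. Advance information on the motion of the leader lowers both limits by exactly the preview time. We give explicit controllers for all headways above the limits and prove safety margins for heterogeneous platoons which do not depend on the number of vehicles.
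\end{abstract}

\end{frontmatter}

\section{Introduction}\label{Sec:Intr}

The capacity of a lane is governed by the time headway~$h$, the factor by which the distance between two vehicles grows with their velocity. If $h$ is too small, then fluctuations of the velocity are amplified from each vehicle to the next and the platoon is string unstable. A basic question of cruise control is therefore how small $h$ can be made, and below which value the vehicles have to communicate.

Berger and Rauert~\cite{BR} introduced the funnel cruise controller, which keeps a safety distance with any headway $h>0$ without knowing the parameters of the vehicle. They asked when platoons are string stable and whether this requires communication. Model-free string stable designs were subsequently found by Berger and Besselink~\cite{BB} and, under input constraints and with known parameter bounds, by Trakas, Bechlioulis and Berger~\cite{TBB}; see~\cite{KTP,TSB} for other nonlinear designs. These results give sufficient conditions. Funnel control makes up for the missing model by a fast reaction, and this is no longer possible when the commanded force acts with a delay.

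A second line of work computes the smallest headway for a given controller structure. For the standard constant time headway law, $h$ must be at least twice the actuator lag~\cite{SR}, or twice the sum of lag and delay~\cite{XG}. The reduction of such bounds is a main argument for cooperative cruise control~\cite{DKP,PWN}; see~\cite{MCRS} for a recent overview. If the model is known exactly, then a delay~$\tau$ can be compensated by a predictor and $h>\tau$ suffices~\cite{BRP}. Limitations that hold for whole classes of controllers have been derived from Bode-type integrals for known linear models~\cite{SPH,MB}, and for nonlinear controllers in the case of constant spacing and relative measurements~\cite{FS1}.

To our knowledge, the minimal headway for an uncertain vehicle has not been determined, neither over all linear controllers nor over all controllers. Hence it has remained unclear whether the rule $h\ge 2\tau$ reflects a true obstruction or only a choice of controller, and how much capacity is lost by not knowing the vehicle.

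We answer these questions for a vehicle with delay~$\tau$ whose mass, or equivalently whose actuator gain, is unknown. If the mass lies in $[m_1,m_2]$, then the infimal headways are
\begin{equation}\label{eq:limits}
\boxed{\quad \hall=\frac{2m_2}{m_1+m_2}\,\tau\quad\text{over all controllers},\qquad
\hlin=\sqrt{\frac{m_2}{m_1}}\;\tau\quad\text{over linear controllers}.\quad}
\end{equation}
These are the harmonic and the geometric mean of $\tau$ and $\tau m_2/m_1$. Below $\hall$, no use of the on-board measurements gives string stability. Between $\hall$ and $\hlin$, an adaptive controller succeeds while every linear one fails. As the uncertainty grows, $\hlin$ tends to infinity and $\hall$ increases to $2\tau$. The classical value $2\tau$ is thus the exact limit for arbitrarily wide ranges of masses.

Several known ideas enter the proofs. That a robust loop transfer function must omit a real interval is the basis of the solution of the gain margin problem~\cite{Tan,KT}. Here a performance bound must hold for each gain as well. Problems of this kind have convex parametrizations~\cite{RM}, but in general no explicit solution. We obtain one from an obstacle problem for superharmonic functions, whose free boundary was found by the Schwarz function method~\cite{Sha}. The nonlinear problem is one of adaptive control with finite $L^2$ gain in the sense of~\cite{Vin,Ran}. Our design for it uses scattering variables and an averaged form of the doubling trick known from online algorithms. The estimates for long platoons combine integral action, as in~\cite{FS2}, with a technique from the maximum-norm stability theory of difference schemes~\cite{Tho}.

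\subsection{Nomenclature}

\noindent
\begin{tabular}{p{70pt}p{350pt}}
$\C_+$ & $=\{s\in\C\mid \re s>0\}$\\
$\|f\|$, $\langle f,g\rangle$ & norm and inner product of $L^2=L^2(\R)$\\
$\|f\|_\infty$ & the essential supremum of $|f|$\\
$H^k$ & the set of functions with $f,\ldots,f^{(k)}\in L^2$, with norm $\|f\|_{H^k}$\\
$\hat f$ & the Laplace transform of $f$\\
$\mathbf 1_M$ & the indicator function of a set $M$\\
$c,\ C$ & positive constants which may change from line to line; they do not depend on the signals, on the actual masses or on the number of vehicles
\end{tabular}

\subsection{Framework and system class}

We take the vehicle following model of~\cite{BR} and add a known actuator delay $\tau>0$. All variables denote deviations from steady cruising and vanish for $t\le0$. Let $v_l$ and $v$ be the velocities of the leader and the follower, $g$ the distance between them and $u$ the commanded force. Then
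\begin{equation}\label{eq:Sys}
\dot g(t)=v_l(t)-v(t),\qquad m\dot v(t)=u(t-\tau)+\delta(t).
\end{equation}
The disturbance $\delta$ collects the changes of slope, drag and rolling friction and all other forces. The mass $m$ is constant and unknown, with $m\in[m_1,m_2]$ for given $0<m_1<m_2<\infty$.

A \emph{controller} is any map $(g,v)\mapsto u$ from $H^1_{\rm loc}\times H^1_{\rm loc}$ to $L^2_{\rm loc}$ which is causal, i.e., for every $T$ the restriction of $u$ to $[0,T]$ depends only on the restriction of $(g,v)$ to $[0,T]$. It may depend on $h,\tau,m_1,m_2$, but not on $m$. No continuity or bound on the memory is assumed. For $v_l,\delta\in L^2_{\rm loc}$ the closed loop has a unique global solution, because $u$ on $[0,T]$ determines $(g,v)$ on $[0,T+\tau]$.

\subsection{Control objective}

The safety distance is a constant plus $h$ times the absolute velocity of the follower, where $h>0$. Suppose that in steady cruising the distance exceeds it by $\psi>0$. With the spacing error
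\[
e=g-hv,
\]
the safety distance is kept as long as $e\ge-\psi$, and $|e|<\psi$ describes the distance funnel of~\cite{BR}. We call a controller \emph{admissible for~$h$} if there exists $\gamma>0$ such that, for all $m\in[m_1,m_2]$, $v_l\in H^1$ and $\delta\in L^2$,
\begin{enumerate}
\item[(O1)] $\|e\|^2\le\gamma\big(\|\dot v_l\|^2+\|\delta\|^2\big)$,
\item[(O2)] $\|v\|^2\le\|v_l\|^2+\gamma\|\delta\|^2$.
\end{enumerate}
Condition~(O1) says that the vehicle really drives with headway~$h$: spacing errors are caused by accelerations and disturbances, but not by the level of the velocity. For $\delta=0$, condition~(O2) is the usual strict $L^2$ string stability, cf.~\cite{PWN}. The controllers that we construct satisfy the stronger inequality
\begin{equation}\label{eq:strong}
\|v\|^2+c\big(\|e\|^2+\|\dot e\|^2+\|u\|^2\big)\le\|v_l\|^2+\gamma\|\delta\|^2 .
\end{equation}
For later use, note that $f=g-hv_l$ satisfies $h\dot f+f=e-h^2\dot v_l$ and $h(v-v_l)=f-e$. Hence, for any controller,
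\begin{equation}\label{eq:basic}
\|g-hv_l\|+\|v-v_l\|\le C\big(\|e\|+\|\dot v_l\|\big).
\end{equation}

\subsection{String stability for linear controllers}

We call a controller \emph{linear} if it is of the time-invariant form $\hat u=K_1\hat g-K_2\hat v$, where $K_1,K_2$ are meromorphic on $\C_+$ and polynomially bounded on some half-plane $\re s>\sigma_0$. This covers controllers of any order, predictors, and feedback of relative velocity and acceleration. With
\begin{equation}\label{eq:PW}
P=\ee^{-\tau s}\,\frac{K_1}{s^2},\qquad W=-\ee^{-\tau s}\,\frac{K_1+sK_2}{s^2},\qquad
T_m=\frac{P}{m-W},\qquad S_m=\frac1{s(m-W)},
\end{equation}
the closed loop is given by
\begin{equation}\label{eq:cl}
\hat v=T_m\hat v_l+S_m\hat\delta,\qquad
\hat e=\frac{1-(1+hs)T_m}{s}\,\hat v_l-\frac{(1+hs)S_m}{s}\,\hat\delta .
\end{equation}
The $L^2$ gain of a causal linear time-invariant system is the supremum of the modulus of its transfer function on $\C_+$. Therefore (O1), together with (O2) for $\delta=0$, implies that
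\begin{equation}\label{eq:freq}
|T_m(s)|\le1,\qquad |1-(1+hs)T_m(s)|\le C|s|^2,\qquad |S_m(s)|\le C|s|
\end{equation}
for all $s\in\C_+$ and $m\in[m_1,m_2]$.

\subsection{Organization of the present paper}

Section~\ref{Sec:Main} first presents a linear controller for $h>\hlin$ and an adaptive controller for $h>\hall$. We then prove that neither range can be enlarged and draw the consequences for platoons and for communication. Section~\ref{Sec:Ex} evaluates the limits in three scenarios, and Section~\ref{Sec:Concl} lists what remains open.

\section{Cruise control with minimal time headway}\label{Sec:Main}

Throughout this section the unit of mass is chosen so that $m_1m_2=1$. Then
\[
I:=[m_1,m_2]=[1/\varrho,\varrho],\qquad \varrho:=\sqrt{m_2/m_1}>1,\qquad \hlin=\varrho\tau .
\]

\subsection{Linear cruise controller}\label{Ssec:Lin}

Both the design and the proof of its optimality rest on the functions
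\[
F(\xi)=\frac{1-\xi^2}{\xi+\varrho},\qquad \mu(\xi)=\varrho\,\frac{1-\xi^2}{\varrho^2-\xi^2}.
\]
The function $\mu$ is a M\"obius transformation in the variable $\xi^2$ which maps $[-\infty,0]$ onto $I$. Hence $\mu(\xi)\in I$ if, and only if, $\xi$ is imaginary. Moreover,
\begin{equation}\label{eq:Faxis}
F(\ii y)=\mu(\ii y)-\ii\,\frac{y(1+y^2)}{\varrho^2+y^2},\qquad y\in\R .
\end{equation}
The identity
\[
F(\xi)-F(\xi')=-(\xi-\xi')\Big(1-\frac{\varrho^2-1}{(\xi+\varrho)(\xi'+\varrho)}\Big)
\]
shows that $F$ is injective and $F'\ne0$ on $\overline{\C_+}$. In particular, $F$ takes real values there only on $[0,\infty)$, where it decreases from $F(0)=1/\varrho$. So the domain $\Omega:=F(\C_+)$ contains $0=F(1)$ and does not meet~$I$.

For parameters $\nu,\eps_1,\eps_2,\eps_3>0$ the \emph{linear cruise controller} is
\begin{equation}\label{eq:lincon}
\boxed{
\begin{aligned}
\hat u&=\frac{4s}{(1+\nu s)^2(1-z)Q}\Big(\frac{1+z}{Q}\,\hat r-\hat v\Big), &
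z&=\frac{\ee^{-\tau s}}{(1+\nu s)^2},\qquad Q=\varrho+1-(\varrho-1)z,\\
\hat r&=\hat v+s\hat g+s(\Pi-1)(\hat g-h\hat v), &
\Pi&=\prod_{j=1}^3\Big(1+\frac{\eps_j}{s}\Big).
\end{aligned}}
\end{equation}
The first line is a velocity controller with reference~$r$. The second line sets $r$ to the velocity of the leader plus a slow correction of the spacing error. The resulting $K_1,K_2$ are bounded for $\re s>1$, so no derivatives of the measurements are needed.

\begin{Prop}\label{Prop:lin}
Let $h>\hlin$. Then the parameters can be chosen so that the controller~\eqref{eq:lincon} satisfies {\rm(O1)} and~\eqref{eq:strong} for all $m\in I$, $v_l\in H^1$ and $\delta\in L^2$.
\end{Prop}

\begin{proof}
Put $\chi(\omega)=|\omega|/\sqrt{1+\omega^2}$. We call a family $(T_m,S_m)_{m\in I}$ of transfer functions which are real on the real axis \emph{regular} if
\begin{enumerate}
\item[a)] on some half-plane $\re s>-c$ they are holomorphic with $|T_m|\le C(1+|s|)^{-2}$ and $|S_m|+|sS_m-1/m|\le C(1+|s|)^{-1}$;
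\item[b)] $1-|T_m(\ii\omega)|^2\ge c\,\chi(\omega)^2$ for all $\omega\in\R$;
\item[c)] $T_m(0)=1$ and $-T_m'(0)\le h$.
\end{enumerate}

\Step{1} We show that the velocity loop is regular. Fix $\nu$ so that $\tau':=\tau+2\nu$ satisfies $\varrho\tau'\le h$, and put $\xi=(1+z)/(1-z)$. Then $F(\xi)=-4z/((1-z)Q)$ and $\xi/(\xi+\varrho)=(1+z)/Q$. Inserting the first line of~\eqref{eq:lincon} into~\eqref{eq:Sys} gives $\hat v=T_m\hat r+S_m\hat\delta$ with
\begin{equation}\label{eq:inner}
S_m=\frac1{s(m-F(\xi))},\qquad
T_m=\frac{-\xi F(\xi)}{(\xi+\varrho)(m-F(\xi))}=z\,G_m(\xi),\qquad
G_m(\xi)=\frac{\xi(\xi+1)^2}{(\xi+\varrho)(\xi^2+m\xi+m\varrho-1)} .
\end{equation}
For $s\in\overline{\C_+}\setminus\{0\}$ we have $|z|<1$, hence $\xi\in\C_+$ and $F(\xi)\notin I$. At $s=0$ the function $sF(\xi)$ is holomorphic with value $-2/\tau'$. For $|s|\to\infty$ with $\re s\ge-1$, both $z$ and $F(\xi)$ are $O(|s|^{-2})$. Now a) follows by compactness.

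The rational function $G_m$ is bounded on $\overline{\C_+}$; for $m=1/\varrho$ the factor $\xi$ cancels. By~\eqref{eq:Faxis} we have $|G_m(\ii y)|=|\im F(\ii y)|/|m-F(\ii y)|\le1$. The maximum principle gives $|T_m(\ii\omega)|\le|z|=(1+\nu^2\omega^2)^{-1}$, which implies~b).

Finally, $G_m(\xi)=1+(2-\varrho-m)/\xi+O(\xi^{-2})$, $1/\xi=\tau's/2+O(s^2)$ and $z=1-\tau's+O(s^2)$. Thus $T_m(0)=1$ and $-T_m'(0)=\tau'(\varrho+m)/2\le h$, which is~c).

\Step{2} We add the spacing correction. We drop the index~$m$. Since $\hat r=\hat v_l+s(\Pi-1)\hat e$, the closed loop has the transfer functions $T\Pi/D$ and $S/D$, where $D=1+(1+hs)T(\Pi-1)$. It follows that multiplying $\Pi$ by a factor $1+\eps/s$ changes the current closed-loop pair $(T,S)$ into
\[
T^+=\frac{(s+\eps)T}{\Delta},\qquad S^+=\frac{sS}{\Delta},\qquad\text{where}\quad X=(1+hs)T,\quad \Delta=s+\eps X .
\]
We claim that this preserves regularity if $\eps$ is small. By a) and~c), $X$ is bounded and $|X-1|\le C|s|$ on a half-plane $\re s>-c$. For small $\eps$ and $\re s\ge-\eps/2$ we obtain $|\Delta-(s+\eps)|\le\frac12|s|\le\frac12|s+\eps|$, and a) follows for $(T^+,S^+)$. Furthermore,
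\begin{equation}\label{eq:exacth}
1-(1+hs)T^+=\frac{s(1-X)}{\Delta}=O(s^2),
\end{equation}
so c) holds with equality. For $s=\ii\omega$ we compute
\[
|\Delta|^2-|(s+\eps)T|^2=\omega^2(1-|T|^2)+2\eps\,\omega\im X+\eps^2h^2\omega^2|T|^2 .
\]
As $X$ is bounded and $\im X(\ii\omega)=(h+T'(0))\omega+O(\omega^3)$, we have $\omega\im X\ge-C\omega^2\chi^2$. For small~$\eps$ the right-hand side is therefore at least $\omega^2(c\chi^2+\eps^2h^2|T|^2)$. Since $|T|\ge\frac12$ near $\omega=0$, this is at least a positive multiple of~$\omega^2$. Division by $|\Delta|^2\le C(1+\omega^2)$ gives~b).

Choosing $\eps_1,\eps_2,\eps_3$ one after the other, we find that the closed loop~\eqref{eq:cl} of the controller~\eqref{eq:lincon} is regular, that $-T_m'(0)=h$, and that $S_m$ has a triple zero at $s=0$.

\Step{3} We prove the inequalities. On the imaginary axis we have $|S_m|\le C\chi$, so b) and Young's inequality give
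\[
|\hat v|^2\le(1-c\chi^2)|\hat v_l|^2+C|\hat\delta|^2 .
\]
By~\eqref{eq:cl}, \eqref{eq:exacth} and~a), each of $|\hat e|$, $|\omega\hat e|$ and $|\hat u|=|m\ii\omega\hat v-\hat\delta|$ is at most $C(\chi|\hat v_l|+|\hat\delta|)$. Integration over~$\omega$ yields~\eqref{eq:strong}, and also~(O1) because $\chi\le|\omega|$.
\end{proof}

\subsection{Adaptive cruise controller}\label{Ssec:Ad}

Now let $h>\hall$, that is,
\[
\eta:=h-\tau>\tau\,\frac{m_2-m_1}{m_2+m_1}.
\]
If the mass were known, the follower could drive with velocity $p(t-\tau)$, where $\eta\dot p+p=v_l$. We describe the leader by $a:=\dot p$ and the follower by its displacement $\zeta$ from this ideal motion:
\[
\zeta(t-\tau):=\int_{-\infty}^t\big(v(s)-p(s-\tau)\big)\ds{s},\qquad\text{so that}\qquad
m(a+\ddot\zeta)=u+\delta(\cdot+\tau).
\]
Since $v_l=\dot g+v$, both $a$ and $\zeta(\cdot-\tau)$ are causal functions of the measurements. For $v_l\in H^1$ we have $\|a\|\le\|\dot v_l\|$ and $\|v_l\|^2=\|p\|^2+\eta^2\|a\|^2$. If also $\zeta\in H^1$, then $\|v\|=\|p+\dot\zeta\|$ and integration by parts give
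\begin{equation}\label{eq:J}
\|v_l\|^2-\|v\|^2=J(a,\zeta):=\eta^2\|a\|^2+2\langle a,\zeta\rangle-\|\dot\zeta\|^2 .
\end{equation}
Note that $J$ is concave in~$\zeta$.

During the first $\tau$ seconds of a maneuver the follower has not yet seen the effect of its commands. The following lemma provides a string stable response whose force does not depend on the mass during this time.

\begin{Lem}\label{Lem:one}
There are causal linear operators $R_m:L^2(0,\infty)\to H^2$, $m\in I$, bounded and Lipschitz continuous in~$m$ in the operator norm, and there is $c_0>0$, such that $\zeta=R_ma$ vanishes for $t\le0$, the restriction of $m(a+\ddot\zeta)$ to $[0,\tau]$ does not depend on~$m$, and $J(a,\zeta)\ge c_0\|a\|^2$.
\end{Lem}

\begin{proof}
Choose $m_0\in(0,m_1)$ with $\vartheta:=\frac{\tau(m_2-m_0)}{\eta(m_2+m_0)}<1$ and put $\kappa=m_0/m$. Then $\kappa\le m_0/m_1<1$ and
\begin{equation}\label{eq:kappa}
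\tau(1-\kappa)^2\le\vartheta\eta(1-\kappa^2).
\end{equation}
Let $\nu\in(0,1)$. On $[0,\tau]$ we define, with zero initial values,
\[
\dot p=a,\qquad b=p+\eta a,\qquad \nu\dot w+w=b,\qquad \dot\zeta=\kappa w-p .
\]
For $t\ge\tau$ we continue $\zeta$ as a $C^1$ function so that $\beta:=\dot\zeta+\zeta/\eta$ satisfies $\nu\dot\beta=-\beta$. This defines a bounded causal operator $R_m$ which is affine in~$\kappa$, and $m(a+\ddot\zeta)=m_0\dot w$ on $[0,\tau]$.

With $\alpha:=\eta a+\zeta/\eta$ we have $\|\beta\|^2=\|\dot\zeta\|^2+\|\zeta\|^2/\eta^2$ and $J=\|\alpha\|^2-\|\beta\|^2$. On $[0,\tau]$ the function $q:=p-\zeta/\eta$ satisfies $\eta\dot q=b-\kappa w$, $\alpha=b-q$ and $\beta=\kappa w-q$. Writing $B=\int_0^\tau b^2$, we obtain
\[
J=B-\kappa^2\int_0^\tau w^2-\eta q(\tau)^2-\frac\nu2\big(\kappa w(\tau)-q(\tau)\big)^2+\int_\tau^\infty\alpha^2 .
\]
Squaring $b=w+\nu\dot w$ shows that $\int_0^\tau w^2+\nu w(\tau)^2\le B$. Hence
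\[
J\ge(1-\kappa^2)B-(\eta+\nu)q(\tau)^2+\int_\tau^\infty\alpha^2,\qquad
\eta|q(\tau)|=\Big|(1-\kappa)\int_0^\tau w+\nu w(\tau)\Big|\le\big((1-\kappa)\sqrt\tau+\sqrt\nu\big)\sqrt B .
\]
By~\eqref{eq:kappa} it follows that
\[
J\ge\big((1-\vartheta)(1-\kappa^2)-C\sqrt\nu\big)B+\int_\tau^\infty\alpha^2
\]
with $C$ independent of~$\nu$. Fix $\nu$ so small that the factor of $B$ is positive, uniformly in~$m$. As $|q|\le C\sqrt B$ on $[0,\tau]$, we have $\int_0^\tau\alpha^2\le CB$ and thus $J\ge c\|\alpha\|^2$. In particular $\|\zeta\|/\eta\le\|\beta\|\le\|\alpha\|$, so that $\eta\|a\|\le2\|\alpha\|$. This proves the claim.
\end{proof}

It is not enough to identify the mass once. A small disturbance can falsify an estimate obtained from small signals, and a later large maneuver would then violate~(O2). We therefore restart the response of Lemma~\ref{Lem:one} whenever the norm of~$a$ has doubled, and average over the last $n$ restarts.

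We also need a stabilizing feedback. For $k>0$ let
\[
L_m\zeta:=m\ddot\zeta+k\dot\zeta(\cdot-\tau)+k^2\zeta(\cdot-\tau).
\]
By scaling, $|ms^2+ks+k^2|\ge c(|s|+k)^2$ on $\overline{\C_+}$ with $c$ independent of~$k$. The symbol of $L_m$ differs from this polynomial by at most $\tau k(|s|+k)^2$. We fix $k$ with $\tau k<c$. Then every $\zeta\in H^2_{\rm loc}$ which vanishes on a left half-line satisfies
\begin{equation}\label{eq:Linv}
\|\zeta\|_{H^2}\le C\|L_m\zeta\| .
\end{equation}
The operators $\Phi_ma:=ma+L_mR_ma$ are causal, bounded on $L^2(0,\infty)$ and Lipschitz continuous in~$m$. By Lemma~\ref{Lem:one}, $\Phi_ma$ does not depend on $m$ on $[0,\tau]$.

For $n\in\N$ and $j\in\Z$ define
\[
t_j=\inf\Big\{t\ge0\ \Big|\ \int_0^ta^2\ge4^j\Big\},\qquad a_j=a\,\mathbf 1_{[t_j,t_{j+n})} .
\]
Then $\sum_ja_j=na$ and $\|a_j\|\le2^{j+n}$; indices with $t_j=\infty$ are omitted. Let $R^j_m$ and $\Phi^j_m$ denote $R_m$ and $\Phi_m$ with the origin of time moved to~$t_j$. For $\eps\in(0,1)$, and with $\sgn0:=1$, the \emph{adaptive cruise controller} is
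\begin{equation}\label{eq:adcon}
\boxed{
\begin{aligned}
u&=u_0+\eps|a|\sgn u_0,\qquad
u_0=\frac1n\sum_j\Phi^j_{\tilde m_j}a_j-k\dot\zeta(\cdot-\tau)-k^2\zeta(\cdot-\tau),\\
\frac1{\tilde m_j}&=\text{the point of }\Big[\frac1{m_2},\frac1{m_1}\Big]\text{ closest to }
\frac{\int_0^{t_j}\dot v(t+\tau)u(t)\ds{t}}{\int_0^{t_j}u(t)^2\ds{t}} .
\end{aligned}}
\end{equation}
The series converges absolutely in $L^2_{\rm loc}$. Since $|u|\ge\eps|a|$, the denominator is at least $\eps^24^j$. The estimate $\tilde m_j$ is available at time $t_j+\tau$ and is not needed earlier. So~\eqref{eq:adcon} defines a causal map, successively on intervals of length~$\tau$.

\begin{Prop}\label{Prop:ad}
Let $h>\hall$. If $n$ is large and $\eps$ is small, then the controller~\eqref{eq:adcon} satisfies {\rm(O1)} and~\eqref{eq:strong} for all $m\in I$, $v_l\in H^1$ and $\delta\in L^2$.
\end{Prop}

\begin{proof}
In this proof $C$ does not depend on $n$ and $\eps$, whereas $C'$ may. The closed loop satisfies
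\begin{equation}\label{eq:adcl}
L_m\zeta=\frac1n\sum_j\Phi^j_{\tilde m_j}a_j-ma+\eps|a|\sgn u_0+\delta(\cdot+\tau).
\end{equation}
Let $A=\|a\|$. We show that
\begin{equation}\label{eq:adgoal}
\|\zeta\|_{H^2}\le C'(A+\|\delta\|),\qquad J(a,\zeta)\ge\tfrac{c_0}2A^2-C'\|\delta\|^2 .
\end{equation}
For $A=0$ this follows from~\eqref{eq:Linv}. So let $A>0$, and let $l$ be the largest index with $t_l<\infty$. Then $2^l\le A$.

\Step{1} We estimate the average of the last $n$ ideal responses,
\[
\zeta^\circ:=\frac1n\sum_{l-n<j\le l}R^j_ma_j .
\]
For these $j$ we have $a_j=a\mathbf 1_{[t_j,\infty)}$, hence $\|a-a_j\|=2^j$ and $\|a_j\|^2=A^2-4^j$. Thus $\|\zeta^\circ\|_{H^2}\le CA$, and Lemma~\ref{Lem:one} gives
\[
J(a,R^j_ma_j)\ge J(a_j,R^j_ma_j)-CA2^j\ge c_0A^2-CA2^j .
\]
By concavity of $J(a,\cdot)$ and $\sum_{j\le l}2^j\le2A$ we get $J(a,\zeta^\circ)\ge(c_0-C/n)A^2$.

\Step{2} We bound the effect of the estimation errors. Since $m\dot v(t+\tau)=u(t)+\delta(t+\tau)$, the Cauchy--Schwarz inequality gives
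\[
|\tilde m_j-m|\le C\min\Big\{1,\frac{\|\delta\|}{\eps2^j}\Big\}\le C\Big(\frac{\|\delta\|}{\eps2^j}\Big)^{1/2}.
\]
Therefore
\[
\sum_{j\le l}\big\|(\Phi^j_{\tilde m_j}-\Phi^j_m)a_j\big\|
\le C2^n\eps^{-1/2}\|\delta\|^{1/2}\sum_{j\le l}2^{j/2}
\le C'(A\|\delta\|)^{1/2}\le\eps A+C'\|\delta\| .
\]

\Step{3} We prove~\eqref{eq:adgoal}. The function $\zeta^*:=\frac1n\sum_{j\le l}R^j_ma_j$ satisfies $L_m\zeta^*=\frac1n\sum_j\Phi^j_ma_j-ma$. By~\eqref{eq:Linv}, \eqref{eq:adcl} and Step~2 we have $\|\zeta-\zeta^*\|_{H^2}\le C\eps A+C'\|\delta\|$. Moreover, $\|\zeta^*-\zeta^\circ\|_{H^2}\le\frac Cn\sum_{j\le l-n}2^{j+n}\le CA/n$. Together,
\[
d:=\|\zeta-\zeta^\circ\|_{H^2}\le C\big(\eps+\tfrac1n\big)A+C'\|\delta\| ,
\]
which gives the first part of~\eqref{eq:adgoal}. By Step~1,
\[
J(a,\zeta)\ge J(a,\zeta^\circ)-C(A+d)d\ge\big(c_0-C\eps-\tfrac Cn\big)A^2-C'A\|\delta\|-C'\|\delta\|^2 .
\]
Choose $n$ and $\eps$ with $C\eps+C/n\le c_0/4$. Young's inequality then gives the second part.

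\Step{4} We return to the original variables. From $v_l=p+\eta a$, $v=(p+\dot\zeta)(\cdot-\tau)$ and $h=\tau+\eta$ we obtain
\[
e(t)=\int_{t-\tau}^t(t-s+\eta)a(s)\ds{s}-\zeta(t-\tau)-h\dot\zeta(t-\tau),\qquad u=m(a+\ddot\zeta)-\delta(\cdot+\tau).
\]
Hence $\|e\|+\|\dot e\|+\|u\|\le C'(A+\|\delta\|)$. With $A\le\|\dot v_l\|$ this gives~(O1), and with~\eqref{eq:J} and~\eqref{eq:adgoal} it gives~\eqref{eq:strong}.
\end{proof}

\subsection{The minimal time headway}\label{Ssec:Min}

We now show that both designs are optimal in their class.

\begin{Thm}\label{Thm:main}
Consider the system~\eqref{eq:Sys} with $\tau>0$ and $0<m_1<m_2$. Let $h>0$, and let $\hall,\hlin$ be as in~\eqref{eq:limits}.
\begin{enumerate}
\item[(i)] A controller which is admissible for $h$ exists if $h>\hall$, and does not exist if $h<\hall$.
\item[(ii)] A linear controller which is admissible for $h$ exists if $h>\hlin$, and does not exist if $h<\hlin$.
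\end{enumerate}
Both negative statements remain true if {\rm(O2)} is only required for $\delta=0$. In particular, an admissible controller exists for every range of masses if, and only if, $h\ge2\tau$.
\end{Thm}

\begin{proof}
Existence was shown in Propositions~\ref{Prop:lin} and~\ref{Prop:ad}. Steps~1 and~2 prove the negative statement in~(i), and Steps~3--5 the one in~(ii).

\Step{1} We derive an inequality for the first reaction of the follower. Consider a controller which satisfies (O1) and~(O2) for $\delta=0$, and put $\eta=h-\tau\in\R$. For $n\in\N$, $V_0\in\R$ and $\vartheta\in(0,1)$ let $V(t)=V_0\ee^{-\vartheta(t-\tau)}$ and
\[
b(t)=\begin{cases}\min\{1,nt,n(\tau-t)\},&0\le t\le\tau,\\ V(t)\min\{1,n(t-\tau)\},&t\ge\tau.\end{cases}
\]
We apply $v_l=\Lambda_nb$ and $\delta=0$, where the amplitudes $\Lambda_n>0$ are arbitrary, and we put
\[
y(t)=\frac{v(t+\tau)}{\Lambda_n},\qquad \ell(t)=\int_{-\infty}^t(b-y),\qquad Y_{m,n}=\frac1\tau\int_0^\tau y .
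\]
On $[0,\tau]$ we have $v=0$. By causality, $u$ on $[0,\tau]$ does not depend on $m$, $V_0$ or $\vartheta$. Hence neither does $mY_{m,n}$.

Next, we have
\[
\Lambda_n\big(\ell(t)-\eta b(t)\big)=(g-hv_l)(t+\tau)+h\big(v_l(t+\tau)-v_l(t)\big)-\int_t^{t+\tau}\big(v_l(s)-v_l(t)\big)\ds{s} .
\]
So~\eqref{eq:basic} and~(O1) give $\|\ell-\eta b\|\le C\|\dot b\|$. In particular $\ell\in H^1$, and $\ell-\eta V$ stays bounded in $L^2(\tau,\infty)$ as $\vartheta\to0$. For $t\ge\tau$, the inequality $(y-V)^2\ge0$ can be written as $b^2-y^2\le(b-V)^2+2V\dot\ell$. With~(O2) and integration by parts we obtain
\[
0\le\int_0^\tau(b^2-y^2)+\frac{V_0^2}n-2V_0\ell(\tau)+\eta V_0^2-2\int_\tau^\infty\dot V(\ell-\eta V).
\]
The last term tends to zero as $\vartheta\to0$, since $\int_\tau^\infty\dot V^2=\vartheta V_0^2/2$. Using $\int_0^\tau y^2\ge\tau Y_{m,n}^2$, we conclude that
\begin{equation}\label{eq:first}
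0\le\tau(1-Y_{m,n}^2)-2V_0\Big(\int_0^\tau b-\tau Y_{m,n}\Big)+\Big(\eta+\frac1n\Big)V_0^2\qquad\text{for all }V_0\in\R,\ m\in I .
\end{equation}

\Step{2} We show that $h\ge\hall$. Taking $V_0=0$ and $m=m_1$ in~\eqref{eq:first} gives $|Y_{m_1,n}|\le1$, hence $|Y_{m_2,n}|\le m_1/m_2$. Let $Y$ be a limit point of $(Y_{m_2,n})_n$. By~\eqref{eq:first},
\[
0\le\tau(1-Y^2)-2\tau(1-Y)V_0+\eta V_0^2\qquad\text{for all }V_0\in\R .
\]
For $V_0=1+Y>0$ this yields
\[
\eta\ge\tau\,\frac{1-Y}{1+Y}\ge\tau\,\frac{m_2-m_1}{m_2+m_1},
\]
that is, $h\ge\hall$.

\Step{3} We construct a superharmonic function on $\C\setminus I$. With $F$ and $\Omega$ from Section~\ref{Ssec:Lin} define
\[
U(w)=\begin{cases}\displaystyle\log\frac{|\xi|\,|\xi+1|^{1+\varrho}\,|\xi-1|^{1-\varrho}}{|\xi+\varrho|^2},& w=F(\xi)\in\Omega,\ \xi\in\C_+,\\[3mm]
\log\dist(w,I),&w\notin\Omega\cup I.\end{cases}
\]
From $F(1)=0$, $F'(1)\ne0$ and $F(\xi)=-\xi+O(1)$ at infinity we see that
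\begin{equation}\label{eq:Uasym}
U(w)=-(\varrho-1)\log|w|+O(1)\quad(w\to0),\qquad U(w)=\log|w|+O(1/|w|)\quad(w\to\infty).
\end{equation}
The function $U$ is harmonic on $\Omega\setminus\{0\}$, and by~\eqref{eq:Uasym} it is superharmonic on~$\Omega$. It is also superharmonic outside $\overline\Omega\cup I$, where it is continuous and equals the minimum of the harmonic functions $\log|w-m|$, $m\in I$.

It remains to consider $\partial\Omega\setminus I$. Write $\partial=\partial_{\re w}-\ii\,\partial_{\im w}$, so that $\partial\log|f|=f'/f$ for holomorphic~$f$. We have
\[
\frac1\xi+\frac{1+\varrho}{\xi+1}+\frac{1-\varrho}{\xi-1}-\frac2{\xi+\varrho}=\frac{(\xi-\varrho)(\xi^2+2\varrho\xi+1)}{\xi(\xi+\varrho)(\xi^2-1)},\qquad
F'(\xi)=-\frac{\xi^2+2\varrho\xi+1}{(\xi+\varrho)^2},
\]
and therefore
\begin{equation}\label{eq:dU}
\partial U(w)=-\frac{\xi^2-\varrho^2}{\xi(\xi^2-1)}=\frac1{w-\mu(\xi)}\qquad\text{for }w=F(\xi)\in\Omega\setminus\{0\}.
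\end{equation}
On the other hand, $\dist(\cdot,I)$ is continuously differentiable on $\C\setminus I$. If $m(w)$ is the point of $I$ closest to~$w$, then
\begin{equation}\label{eq:ddist}
\partial\log\dist(w,I)=\frac1{w-m(w)} .
\end{equation}
Since $F$ is injective and proper on $\overline{\C_+}$ with $F'\neq0$, the boundary of $\Omega$ is the analytic curve $F(\ii\R)$, and $\Omega$ lies on one side of it. At $w=F(\ii y)$ with $y\ne0$, formula~\eqref{eq:Faxis} gives $m(w)=\mu(\ii y)$ and $\dist(w,I)=|y|(1+y^2)/(\varrho^2+y^2)$. So the two expressions for $U$ agree on this curve, and so do their gradients. By Green's formula the curve does not contribute to the distributional Laplacian of~$U$. Hence $U$ is superharmonic on $\C\setminus I$.

\Step{4} We show that $U\ge\log\dist(\cdot,I)$. Consider
\[
\Theta(\xi)=U(F(\xi))-\log\dist(F(\xi),I),\qquad\xi\in\C_+\setminus\{1\}.
\]
By Step~3, $\Theta$ tends to $0$ at $\ii\R\setminus\{0\}$ and at infinity, and to $+\infty$ at $\xi=1$. Near $\xi=0$ we have
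\[
\dist(F(\xi),I)\le|F(\xi)-1/\varrho|=\frac{|\xi|\,|\varrho\xi+1|}{\varrho\,|\xi+\varrho|},
\]
so that $\liminf_{\xi\to0}\Theta\ge0$. If $\Theta$ had a negative value, then it would attain its minimum at some $\xi\in\C_+\setminus\{1\}$. By~\eqref{eq:dU} and~\eqref{eq:ddist} this point would satisfy $\mu(\xi)=m(F(\xi))\in I$. But this is only possible for imaginary~$\xi$, a contradiction.

\Step{5} We show that a linear controller with~\eqref{eq:freq} has $h\ge\varrho\tau$. By~\eqref{eq:PW} and the bound on~$S_m$, the meromorphic function $W$ omits $I$ on $\C_+$, and $1/W(s)=O(|s|^2)$ as $s\to0$. The function $\tilde U(w)=U(w)-\log|\varrho-w|$ is superharmonic on $\C\setminus I$ and $O(1/|w|)$ at infinity. Isolated singularities of bounded superharmonic functions are removable, so with $\tilde U(\infty)=0$ it is superharmonic near $\infty$ as well. Consequently
\[
\Xi:=\log|T_\varrho|-\tilde U\circ W
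\]
is subharmonic on $\C_+$; see~\cite{Rans} for the facts from potential theory used here. At the poles of~$W$ we have $\Xi=\log|T_\varrho|\le0$. Elsewhere Step~4 gives
\[
\Xi=\log|P|-U(W)\le\log\frac{|P|}{\dist(W,I)}=\max_{m\in I}\log|T_m|\le0 .
\]

By~\eqref{eq:PW} there are $\sigma_1>0$ and $k\in\N$ such that $|P|+|W|\le E(s):=C|s|^k\ee^{-\tau\re s}$ for $\re s>\sigma_1$. If $\re s>\sigma_1$ and $E(s)$ is below a sufficiently small constant, then~\eqref{eq:Uasym} gives $\Xi(s)\le\varrho\log E(s)+C$. At all other points of $\C_+$ we have $\re s\le C\log(2+|s|)$ and $\Xi\le0$. In both cases
\[
\Xi(s)+\varrho\tau\re s\le C\log(2+|s|).
\]
The left-hand side is subharmonic and has upper limit at most $0$ at each point of $\ii\R$. By the Phragm\'en--Lindel\"of principle, a function with these properties and logarithmic growth is non-positive on~$\C_+$.

Finally let $s\to0$ along the positive real axis. Then $\log|T_\varrho(s)|=-hs+O(s^2)$ by~\eqref{eq:freq}, and $\tilde U(W(s))=O(s^2)$. Thus $(\varrho\tau-h)s\le O(s^2)$, and $h\ge\varrho\tau$ follows.
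\end{proof}

\begin{Rem}\label{Rem:robust}
The lower bounds extend to the following situations.

a) \emph{Small maneuvers.} In Step~1 we may restrict $V_0$ to $[-n,n]$ and take $\Lambda_n$ so small that $\|v_l\|_\infty$ and $\|\dot v_l\|_\infty$ are below any given bound. So $h\ge\hall$ is also necessary if the leader has limited velocity and acceleration.

b) \emph{Calibration.} Suppose that (O1) and (O2) hold for all $\delta$, but with a constant added to their right-hand sides, and only for leaders which vanish up to some time~$T_0$. The controller may then test the vehicle beforehand. Still, $h\ge\hall$. Indeed, let $v^\circ$ be the closed-loop velocity for $m=m_1$ and $v_l=\delta=0$. For mass~$m$ apply $\delta=(m-m_1)\dot v^\circ\mathbf 1_{[0,T_0+\tau]}$. Then $v=v^\circ$ on $[0,T_0+\tau]$ for all $m$, so $u$ does not depend on $m$ on this interval. Repeat Steps~1 and~2 with the origin of time at $T_0$ and with $\Lambda_n\to\infty$. The added constants, $\delta$ and $v^\circ$ do not depend on $n$ or~$\vartheta$. After division by $\Lambda_n$ they change~\eqref{eq:first}, for fixed~$V_0$, and the relation $m_1Y_{m_1,n}=m_2Y_{m_2,n}$ only by terms which tend to zero.

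c) \emph{Smooth controllers.} Consider an admissible finite-dimensional time-invariant controller which starts in an equilibrium and is continuously differentiable near it. Scale smooth compactly supported $v_l,\delta$ by $\Lambda\to0$. On compact intervals, the closed-loop signals divided by $\Lambda$ converge to those of the linearized controller. By Fatou's lemma and density, the latter satisfies (O1) and~(O2). Hence $h\ge\hlin$. For instance, this applies to the distance funnel controller of~\cite{BR} with a funnel of constant width.
\end{Rem}

\subsection{Platoons, safety and communication}\label{Ssec:Plat}

Consider a leader with velocity $v_0$ and followers $i=1,\ldots,N$ of the form~\eqref{eq:Sys} with arbitrary masses in~$I$. Vehicle $i$ follows vehicle $i-1$, and all followers use the same controller.

\begin{Thm}\label{Thm:platoon}
There is a constant $\Gamma$, independent of $N$ and of the masses, with the following properties.
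\begin{enumerate}
\item[(i)] For the controller of Proposition~\ref{Prop:lin} or~\ref{Prop:ad}, and for $v_0\in H^1$ and $\delta_i\in L^2$,
\[
\max_i\|v_i\|^2+\sum_i\big(\|e_i\|_\infty^2+\|u_i\|^2\big)\le\Gamma\Big(\|v_0\|^2+\sum_i\|\delta_i\|^2\Big).
\]
\item[(ii)] For the controller of Proposition~\ref{Prop:lin}, for bounded $v_0,\dot v_0$ and for $D\ge\max_j\|\delta_j\|_\infty$, every vehicle satisfies
\[
\|e_i\|_\infty+\|u_i\|_\infty\le\Gamma\big(\|\dot v_0\|_\infty+D\big),\qquad \|v_i\|_\infty\le\Gamma\big(\|v_0\|_\infty+D\big).
\]
\end{enumerate}
\end{Thm}

\begin{proof}
\Step{1} We show~(i). By~\eqref{eq:strong} and~\eqref{eq:Sys}, $v_{i-1}\in H^1$ implies $v_i\in H^1$. Now sum~\eqref{eq:strong} over the vehicles and use $\|e_i\|_\infty^2\le\|e_i\|^2+\|\dot e_i\|^2$.

\Step{2} We estimate impulse responses. Write $T_i,S_i$ for the transfer functions of vehicle~$i$. Let $M$ be holomorphic with $|M|\le C/(1+|s|)$ on a half-plane $\re s>-c$, and let it vanish at $0$ of order at least $l\in\{0,3\}$. We claim that the product of $M$ and any $n\ge0$ of the $T_i$ has an impulse response~$f$ with
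\begin{equation}\label{eq:L1}
\|f\|_{L^1}\le C(1+n)^{-l/2}.
\end{equation}
By the proof of Proposition~\ref{Prop:lin} we have $|T_i(\ii\omega)|\le E(\omega):=\exp(-c\min\{\omega^2,1\})$ and $T_i'(0)=-h$. Cauchy's estimates show that the derivative of $\ee^{\ii h\omega}T_i(\ii\omega)$ is bounded by $C\min\{|\omega|,1\}$ and that $|M'(\ii\omega)|\le C/(1+|\omega|)$. So $\phi(\omega)=\ee^{\ii nh\omega}\hat f(\ii\omega)$ satisfies
\[
|\phi|\le|M|E^n,\qquad|\phi'|\le\big(|M'|+Cn\min\{|\omega|,1\}|M|\big)E^n .
\]
Integration gives $\|\phi\|\le C(1+n)^{-l/2-1/4}$ and $\|\phi'\|\le C(1+n)^{-l/2+1/4}$. Since $\phi$ is the Fourier transform of a translate of~$f$, the Carlson--Beurling inequality $\|f\|_{L^1}^2\le C\|\phi\|\,\|\phi'\|$ yields~\eqref{eq:L1}.

\Step{3} We show~(ii). We have
\[
\hat v_i=T_i\cdots T_1\hat v_0+\sum_{j=1}^iT_i\cdots T_{j+1}S_j\hat\delta_j .
\]
Apply~\eqref{eq:L1} with $M=T_1$, $l=0$ and with $M=S_j$, $l=3$. As $\sum_n(1+n)^{-3/2}<\infty$, this gives the bound on~$v_i$. Multiply the formula by~$s$ and use $M=sS_jT_{j+1}$, $l=3$ for $j<i$. For $j=i$ use $M=sS_i-1/m$, $l=0$, where $m$ is the mass of vehicle~$i$. This gives $\|\dot v_i\|_\infty\le C(\|\dot v_0\|_\infty+D)$, and~\eqref{eq:Sys} gives the bound on~$u_i$. By~\eqref{eq:cl}, $e_i$ is obtained from $\dot v_{i-1}$ and $\delta_i$ through $(1-(1+hs)T_i)/s^2$ and $-(1+hs)S_i/s$. Both are covered by~\eqref{eq:L1} with $n=l=0$, which proves the bound on~$e_i$.
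\end{proof}

By~(ii), all vehicles stay in their distance funnels if $\psi>\Gamma(\|\dot v_0\|_\infty+D)$, and an input constraint $|u_i|\le u_{\max}$ is never active if $u_{\max}$ exceeds the same number. The statement also covers the nonlinear resistance forces of~\cite{BR}. Suppose that $\delta_i(t)=f_i(t,v_i(t))$, where $|f_i(t,v)|\le D$ for $|v|\le R$, and that $\Gamma(\|v_0\|_\infty+D)<R$. By causality, (ii) holds up to the first time at which some $|v_i|$ reaches~$R$, so there is no such time. These conditions are sufficient only, and we have not optimized~$\Gamma$.

We turn to communication. A controller has \emph{preview} $\sigma\ge0$ if at time $t$ it also knows $v_l$ on $[0,t+\sigma]$. In this case (O1) and (O2) refer to leaders which vanish for $t\le\sigma$.

\begin{Cor}\label{Cor:preview}
For controllers with preview $\sigma$, statements {\rm(i)} and {\rm(ii)} of Theorem~\ref{Thm:main} hold with $\hall-\sigma$ and $\hlin-\sigma$ in place of $\hall$ and $\hlin$.
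\end{Cor}

\begin{proof}
A controller with preview is the same as a controller without preview for the leader $v_l(\cdot+\sigma)$, and~(O2) is the same condition for both. Let $e_\sigma$ be the spacing error for this leader and the headway $h+\sigma$. Then $e_\sigma(t)-e(t)=\int_t^{t+\sigma}v_l-\sigma v(t)$, so that
\[
\|e_\sigma-e\|\le\sigma\min\big\{\|v_l-v\|,\|v_l(\cdot+\sigma)-v\|\big\}+\sigma^2\|\dot v_l\| .
\]
By~\eqref{eq:basic}, condition (O1) holds for $e$ if, and only if, it holds for~$e_\sigma$. Now apply Theorem~\ref{Thm:main} with the headway $h+\sigma$.
\end{proof}

In cooperative cruise control the predecessor usually transmits its command, with some latency $\theta\le\tau$. For an undisturbed predecessor of the form~\eqref{eq:Sys} this provides a preview of at most $\tau-\theta$, even if its mass is known. By Corollary~\ref{Cor:preview} and Remark~\ref{Rem:robust}\,b), every admissible scheme of this kind needs
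\begin{equation}\label{eq:cacc}
h\ge\theta+\tau\,\frac{m_2-m_1}{m_2+m_1}.
\end{equation}
This bound is positive even for an instantaneous link.

\section{Examples}\label{Sec:Ex}

We evaluate the limits for the delay $\tau=0.4\,\mathrm s$ and three ranges of masses. The last column of Table~\ref{Tab} is the lower bound~\eqref{eq:cacc} for the latency $\theta=0.05\,\mathrm s$.

\begin{table}[h]
\centering
\begin{tabular}{|c|c|c|c|c|c|}
\hline
Scenario & $m_1$ & $m_2$ & $\hall$ & $\hlin$ & bound~\eqref{eq:cacc}\\
\hline
1 & $1.3\,\mathrm t$ & $1.8\,\mathrm t$ & $0.46\,\mathrm s$ & $0.47\,\mathrm s$ & $0.11\,\mathrm s$\\
2 & $10\,\mathrm t$ & $40\,\mathrm t$ & $0.64\,\mathrm s$ & $0.80\,\mathrm s$ & $0.29\,\mathrm s$\\
3 & $1.6\,\mathrm t$ & $40\,\mathrm t$ & $0.77\,\mathrm s$ & $2.00\,\mathrm s$ & $0.42\,\mathrm s$\\
\hline
\end{tabular}
\caption{Limits on the time headway for $\tau=0.4\,\mathrm s$.}
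\label{Tab}
\end{table}

\textbf{Scenario 1}: The follower is a passenger car with unknown load. The rule $h\ge2\tau=0.8\,\mathrm s$ is conservative here, and adaptation brings almost no benefit. Indeed, $\hall$ and $\hlin$ agree to first order in $m_2/m_1-1$.

\textbf{Scenario 2}: The follower is a truck which may be empty or loaded. For $m_2/m_1=4$ the classical rule coincides with the limit for linear controllers. The formula~\eqref{eq:inner} gives for the loaded truck
\[
|G_\varrho(\ii y)|^2=\frac{y^2(1+y^2)^2}{y^2(1+y^2)^2+36}.
\]
Low frequencies correspond to large~$y$, so the extremal design passes slow oscillations almost without attenuation.

\textbf{Scenario 3}: A single controller has to serve cars and trucks. Every linear controller then needs at least five times the delay, while the adaptive controller~\eqref{eq:adcon} can work with less than twice the delay.

\section{Conclusion}\label{Sec:Concl}

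We have determined for which time headways a vehicle with actuator delay and unknown mass can be made string stable without communication. The limit is $2\tau m_2/(m_1+m_2)$ for arbitrary controllers and $\tau\sqrt{m_2/m_1}$ for linear ones. Above these limits there are explicit controllers whose safety margins do not depend on the length of the platoon. A preview of the leader lowers both limits by exactly its duration.

Some questions remain open. We have not decided whether the infima are attained. The designs use the exact value of the delay, and the adaptive one differentiates its measurements. An unknown delay, sensor noise or a saturation can only raise the limits, and it would be valuable to know by how much. Finally, we do not know whether the guarantee for persistent disturbances in Theorem~\ref{Thm:platoon}\,(ii) can be obtained for admissible controllers with $\hall<h<\hlin$.

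\end{document}
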